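\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title[Cohomological equation of unipotent maps and flows]
{Cohomological equation of arbitrary unipotent maps and flows, and the optimal loss of regularity for root maps}
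\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a nilpotent element of height $m$ in a semisimple Lie algebra. We study the cohomological equations of the flow $\exp(tU)$ and of its time-one map in unitary representations with a spectral gap. We prove that invariant distributions are the only obstructions, and that the solution satisfies $\norm f_s\le C\norm g_r$ whenever $r>(1+\lfloor m/2\rfloor)s+1$. The coefficient of $s$ is attained by the principal unipotent element of $SL(3,\RR)$, and in semidirect products for every $m$. For the map defined by a long root of a split simple group we find the exact threshold, $r=\max\{2s+\frac12,s+1\}$, on every lattice quotient. Tanis and Wang had obtained $r=2s+8$ for the simply laced groups. We also show that no unipotent map on a quotient of a semisimple group admits tame estimates. Transverse derivatives are controlled by pairing the forward and backward expansions of the solution.
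\end{abstract}

\maketitle

\section{Introduction}
\subsection{Parabolic algebraic actions}
Let $G$ be a connected Lie group with Lie algebra $\fg$, let $\Gamma$ be a lattice, and let $U\in\fg$ be nilpotent. Left translation by $\exp(tU)$ is a parabolic flow on $G/\Gamma$, and its time-one map is a parabolic diffeomorphism. We have three families in mind:
\begin{itemize}
\item root examples, where $G$ is split and simple and $U$ is a root vector;
\item general semisimple examples, such as a principal nilpotent element of $\mathfrak{sl}(n,\RR)$, or the diagonal horocycle flow of a product;
\item twisted examples, where $G=H\ltimes\RR^N$ with $H$ semisimple, and $U$ is tangent to $H$.
\end{itemize}
Which smooth functions $g$ are coboundaries, and how many derivatives of $g$ are needed to control $s$ derivatives of the transfer function $f$? Estimates are called \emph{tame} if $s$ plus a constant suffices.

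Flaminio and Forni \cite{FF} answered both questions for the horocycle flow: the obstructions are the invariant distributions, and $1+\epsilon$ derivatives are lost. Their method was applied to cocycles over abelian unipotent actions in \cite{M,Ram}. Wang \cite{W1} proved tame estimates for root flows in higher rank by working in the unitary duals of subgroups such as $SL(2,\RR)\ltimes\RR^2$. Her later papers \cite{W2,W3} contain estimates in partial Sobolev norms, along suitable subgroups, with applications to local rigidity and mixing.

Maps behave differently. The horocycle map was studied in \cite{T,FFT}. Tanis and Wang \cite{TW2} showed that for this map $2s+1+\epsilon$ derivatives suffice when $s\ge1$, and that $2s+\frac12$ are necessary. The work closest to ours is their paper \cite{TW1} on root maps in $SL(n,\RR)$, $SO_o(n,n)$, $E_{6(6)}$, $E_{7(7)}$ and $E_{8(8)}$. There they prove $\norm f_s\le C\norm g_{2s+8}$, with tame estimates losing $12$ derivatives in all directions but one. They also prove the lower bound $2s+\frac12$ in a family of induced representations of $SL(n,\RR)$, and ask whether tameness fails in every semisimple group.

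In this paper we remove the restrictions on the group and on the unipotent element, see Theorem \ref{th:general}. For root maps we close the gap between the upper and lower bounds, see Theorem \ref{th:root}; the upper bound is new even for $SL(2,\RR)$. Theorem \ref{th:nontame} answers the question on tameness affirmatively, for every unipotent map and every lattice. Theorem \ref{th:slope} shows that the coefficient of $s$ in our general estimate cannot be lowered. It also shows that unipotent \emph{flows} in simple groups need not be tame. What remains undecided is listed in Remark \ref{re:open}.

Let us describe the proofs. It is enough to estimate $f$ when it is already known to be smooth. We expand $f$ along the orbit, once into the future and once into the past, and take the inner product of the two expansions. In each resulting matrix coefficient, every derivative can be split between the two sides so that neither part is expanded by the flow. The use of two expansions recalls the hyperbolic theory \cite{KS}, but here the splitting depends on the two times involved. For frequencies of size $\rho$, times up to $\rho$ suffice. This is deduced from estimates along a single copy of $SL(2,\RR)$ and a subelliptic argument in the spirit of \cite{H}. We take from \cite{FFT,TW2} the separation of the zero frequency of a map from its other resonances, and the Fourier model used for the latter. The oscillating factor in Section \ref{sec:lowroot} is adapted from the examples of \cite{TW1}.

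\section{Background and statement of results}
\subsection{Preliminaries}
Throughout, $G$ is a connected Lie group and $U,X,V\in\fg$ are nonzero elements with
\[
[X,U]=2U,\qquad [X,V]=-2V,\qquad [U,V]=X .
\]
We assume that the corresponding connected subgroup $S$ has finite center. By the Jacobson--Morozov theorem, this covers every nonzero nilpotent $U$ when $G$ is semisimple with finite center.

Let $\fg_w$ be the eigenspace of $\ad X$ with eigenvalue $w$. The \emph{height} $m\ge2$ of $U$ is the largest such eigenvalue. Set
\[
k=\lfloor m/2\rfloor,\qquad
e(w)=\begin{cases}1,& w\ge-1,\\ 1+\lfloor\abs w/2\rfloor,& w\le-2.\end{cases}
\]
We say that $U$ is of \emph{root type} if $\bigoplus_{w\le-2}\fg_w=\RR V$. Long root vectors of split simple Lie algebras are of root type.

Let $(\pi,\HH)$ be a unitary representation of $G$. We write $u_t$, $a_t$, $v_t$ for the images of $\exp tU$, $\exp tX$, $\exp tV$. Fix a basis $Y_1,\dots,Y_d$ of $\fg$ consisting of eigenvectors of $\ad X$, and declare it orthonormal. Put $\Lambda=(1-\sum Y_i^2)^{1/2}$ and $\norm h_s=\norm{\Lambda^sh}$. The space of smooth vectors is $\HH^\infty$. For $Y\in\fg$, the operator $\abs Y^s$ is defined by the spectral theorem.

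We say that $\pi$ has a \emph{spectral gap on $S$} if $\pi|_S$ has no almost invariant vectors. This holds if $G$ is simple of higher rank with finite center and $\pi$ has no invariant vectors \cite{C}. It also holds for $L_0^2(G/\Gamma)$ if $\Gamma$ is an irreducible lattice in a semisimple group with finite center and no compact factors; see \cite{KeS} and the references there.

We consider the equation
\begin{equation}\label{eq:coh}
\LL f=g,\qquad\text{where }\LL=\LL_U:=u_1-1\ \text{ (the map)}\quad\text{or}\quad\LL=U\ \text{ (the flow)}.
\end{equation}
An \emph{invariant distribution} is a continuous functional $\mathcal D$ on $\HH^\infty$ with $\mathcal D\circ\LL=0$. Constants $C,c>0$ may depend on the group, the spectral gap, the exponents and the direction of differentiation. They never depend on $f$, $g$ or the scales $\rho,\lambda,\ell,R,T$.

\subsection{Results for the cohomological equation}
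\begin{theorem}\label{th:general}
Suppose $\pi$ has a spectral gap on $S$ and $g\in\HH^\infty$. The following holds for both the map and the flow.
\begin{enumerate}
\item Equation \eqref{eq:coh} has a solution $f\in\HH^\infty$ if and only if every invariant distribution vanishes on $g$.
\item This solution is unique, and for all real $s\ge0$,
\[
\norm f_s\le C\norm g_r\qquad\text{if }r>(k+1)s+1 .
\]
\item For $Y\in\fg_w$ and $s\geq0$ we have $\norm{\abs Y^sf}\le C\norm g_r$ if $r>e(w)s+1$. In particular, $f$ is tame along $\bigoplus_{w\ge-1}\fg_w$.
\end{enumerate}
\end{theorem}

To state lower bounds, we say that $E(s,r)$ \emph{holds} in $\HH$ if $\norm f_s\le C\norm{\LL f}_r$ for all $f\in\HH^\infty$. For a discrete subgroup $\Gamma$ of infinite covolume, $L_0^2(G/\Gamma)$ means $L^2(G/\Gamma)$.

\begin{theorem}\label{th:root}
Suppose $U$ is of root type and $s\ge0$. Let $r_0=\max\{2s+\frac12,s+1\}$ for the map, and $r_0=s+1$ for the flow.
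\begin{enumerate}
\item If $\pi$ has a spectral gap on $S$, then $E(s,r)$ holds for all $r>r_0$.
\item If $G$ is semisimple and $\Gamma$ is any discrete subgroup, then $E(s,r)$ fails in $L^2_0(G/\Gamma)$ for all $r<r_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the groups and root maps considered in \cite{TW1}, Theorem 2.1 of that paper shows that any solution $f\in\HH$ with $g\in\HH^\infty$ is smooth. So there our estimates apply to all solutions in $\HH$. We make no such regularity claim in general, since it fails in the discrete series of $SL(2,\RR)$ of large weight.
\end{remark}

\subsection{Lower bounds for general unipotent elements}
\begin{theorem}\label{th:nontame}
Let $G$ be semisimple, $\Gamma$ any discrete subgroup, and $2j\ge2$ the largest even eigenvalue of $\ad X$. If $s>0$ and $E(s,r)$ holds for the map in $L_0^2(G/\Gamma)$, then
\[
r\ge\Bigl(1+\frac jm\Bigr)s+\frac1{2m}.
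\]
Hence the map never admits tame estimates.
\end{theorem}

\begin{theorem}\label{th:slope}
Suppose that either $G=SL(3,\RR)$ and $U$ is principal, so that $k=2$, or $G=SL(2,\RR)\ltimes\RR^{2k+1}$ with the irreducible action and $U\in\mathfrak{sl}(2,\RR)$. There is a unitary representation with a spectral gap on $S$ in which, for both the map and the flow and for every integer $s\geq0$, $E(s,r)$ implies $r\ge(k+1)s+\frac12$.
\end{theorem}

Adding a summand $\RR^{2k+2}$ to the radical, and letting it act trivially in the representation, gives examples of height $2k+1$. Representations that factor through $SL(2,\RR)$ require $r\geq1$ at $s=0$, by Theorem \ref{th:root}. So for each $m$, neither coefficient of the function $(k+1)s+1$ in Theorem \ref{th:general} can be lowered.

\begin{remark}\label{re:open}
We do not decide the borderline case $r=r_0$. When $U$ is not of root type, half a derivative separates Theorems \ref{th:general} and \ref{th:slope}. For a given simple group, the best coefficient of $s$ for the map lies between $1+j/m$ and $1+k$. We determine it only for elements of root type and for the principal element of $SL(3,\RR)$.
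\end{remark}

\section{Representation theory}
\subsection{Sobolev spaces and smoothing operators}
For integers $s$, the norm $\norm h_s$ is equivalent to the sum of the norms $\norm{Y_{i_1}\cdots Y_{i_j}h}$ with $j\le s$, see \cite{N,Ro}. By interpolation, $\norm{\abs Y^sh}\le C\norm h_s$ for real $s\ge0$, and the operator norm of $u_t$ for $\norm\cdot_s$ grows polynomially in $t$. The functions $s\mapsto\norm h_s$ and $s\mapsto\norm{\abs Y^sh}$ are log-convex.

Let $\delta\le1/4$ be a small constant, depending only on $\fg$ and the fixed basis and triple. Let $n$ be a large integer, chosen in each proof. Take real functions $\kappa\in C_c^\infty(-\delta,\delta)$ and $\beta\in C_c^\infty(1-\delta,1+\delta)$ with integral $1$ whose moments of orders $1,\dots,n-1$ vanish. Set
\[
K(Y)=\int\kappa(\theta)\pi(\exp\theta Y)\,d\theta,\qquad
B(Y)=\int\beta(\theta)\pi(\exp\theta Y)\,d\theta,
\]
and $Q(Y)=1-K(Y)$. As functions of the spectral variable $x$ of $Y$, both $Q(Y)$ and $1-B(Y)$ are $O(\min\{1,\abs x^n\})$, and $Q(Y)$ tends to $1$ as $\abs x\to\infty$. Therefore
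\begin{equation}\label{eq:tail}
\norm{Q(Y/\lambda)h}+\norm{(1-B(Y/\lambda))h}\le C\lambda^{-\sigma}\norm{\abs Y^\sigma h},\qquad0\le\sigma\le n,
\end{equation}
and, by summing over dyadic ranges of $x$,
\begin{equation}\label{eq:converse}
\norm{\abs Y^sh}\le C\norm h+C\sup_{\lambda\ge1}\lambda^\sigma\norm{Q(Y/\lambda)h},\qquad0\le s<\sigma .
\end{equation}

\begin{lemma}\label{le:parts}
Let $\mathfrak a\subset\fg$ be a subalgebra with a Euclidean norm $\abs\cdot_*$. Let $\Phi$ be a smooth map from an open set $O\subset\RR^N$ to $G$, let $\Psi\in C_c^\infty(O)$, and put $J=\int\Psi\,\pi(\Phi)$. Suppose that for $i$ in a set $I$ of coordinates, the functions $Z_i=(\partial_i\Phi)\Phi^{-1}$ take values in $\mathfrak a$ and have bounded derivatives of each order. Suppose also that the map $(c_i)\mapsto\sum_{i\in I}c_iZ_i$ onto $\mathfrak a$ has a right inverse of bounded norm at every point of $O$. Then
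\[
\norm{W_1\cdots W_jJh}\le C\abs{W_1}_*\cdots\abs{W_j}_*\norm h,\qquad W_i\in\mathfrak a,\ h\in\HH^\infty,
\]
where $C$ depends only on $j$, $\Psi$ and these bounds.
\end{lemma}
\begin{proof}
For $\abs W_*\le1$, the solution of $W=\sum c_iZ_i$ of least norm is smooth on $O$, with bounded derivatives. Since $W\pi(\Phi)h=\sum c_i\partial_i\pi(\Phi)h$, we get $WJh=-\int\sum\partial_i(c_i\Psi)\,\pi(\Phi)h$. This has the same form as $Jh$, so we can iterate.
\end{proof}

\begin{lemma}\label{le:full}
If $0\le s<\sigma$ and $h\in\HH^\infty$, then $\norm h_s\le C\norm h+C\sum_i\norm{\abs{Y_i}^\sigma h}$.
\end{lemma}
\begin{proof}
Normalize so that $\norm h+\sum_i\norm{\abs{Y_i}^\sigma h}=1$, and take $n\ge\sigma$. For $\lambda\ge1$ let $J=\prod_{i=1}^dK(Y_i/\lambda)$. Telescoping and \eqref{eq:tail} give $\norm{h-Jh}\le C\lambda^{-\sigma}$. Apply Lemma \ref{le:parts} with $\mathfrak a=\fg$ and $\abs\cdot_*=\lambda\abs\cdot$; here $\lambda Z_i=Y_i+O(\delta)$. It gives $\norm{Jh}_N\le C\lambda^N$ for each $N$. So for any $\epsilon>0$, the component of $h$ on which $\Lambda>\lambda^{1+\epsilon}$ has norm at most $C\lambda^{-\sigma}$. Choose $\epsilon$ with $(1+\epsilon)s<\sigma$ and sum dyadically.
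\end{proof}

\subsection{Spectral gap}
\begin{fact}[\cite{C,CHH}]\label{fact:q}
If $\pi$ has a spectral gap on $S$, there is $q\in(2,\infty)$ such that $\norm{\langle\pi(\cdot)h,h'\rangle}_{L^q(S)}\le C\norm h\norm{h'}$ for all $h,h'\in\HH$.
\end{fact}

Put $A_T^\pm=\frac2T\int_{T/2}^Tu_{\pm t}\,dt$. Averaging the identity $u_tf-f=\int_0^tu_\tau Uf\,d\tau$ gives
\begin{equation}\label{eq:expand}
f=A_T^\pm f+\GG_T^\pm Uf,\qquad \GG_T^\pm=\mp\int_0^T\min\{1,2-2t/T\}\,u_{\pm t}\,dt .
\end{equation}

\begin{lemma}\label{le:unc}
If $\pi$ has a spectral gap on $S$, then $\norm{A_T^\pm B(V/R)}\le C(R/T)^{1/q}$ for all $R,T>0$.
\end{lemma}
\begin{proof}
After conjugating by some $a_t$, we may assume $R=1$. Then
\[
\norm{A_T^\pm B(V)h}^2\le\frac CT\int_{\abs t\le T}\int_{\abs\tau,\abs{\tau'}\le2}\abs{\langle v_\tau u_tv_{\tau'}h,h\rangle}\,d\tau\,d\tau'\,dt .
\]
The map $(\tau,t,\tau')\mapsto\exp\tau V\exp tU\exp\tau'V$ is at most two-to-one on $\{t\ne0\}$. It pulls Haar measure back to a multiple of $\abs t\,d\tau\,dt\,d\tau'$. Let $q'$ be the exponent conjugate to $q$. By H\"older's inequality and Fact \ref{fact:q}, the right side is at most
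\[
\frac CT\Bigl(\int_{\abs t\le T}\abs t^{-q'/q}dt\Bigr)^{1/q'}\norm h^2=CT^{-2/q}\norm h^2.\qedhere
\]
\end{proof}

\subsection{The Casimir operator and the Fourier model}\label{sec:model}
The Casimir operator
\begin{equation}\label{eq:cas}
\Omega=X^2+2X+4VU=X^2-2X+4UV
\end{equation}
is essentially self-adjoint, and its spectral projections commute with $\pi(S)$.

The representation theory of the $ax+b$ group identifies $(\ker U)^\perp$ with
\[
L^2(\RR_+,d\xi/\xi;\mathcal K_+)\oplus L^2(\RR_-,d\xi/\abs\xi;\mathcal K_-),\qquad U=i\xi,\quad X=2\xi\partial_\xi,
\]
for some Hilbert spaces $\mathcal K_\pm$. Since $\Omega$ commutes with all $u_t$ and $a_t$, it acts through self-adjoint operators on $\mathcal K_\pm$ that do not depend on $\xi$. Smooth vectors are smooth functions of $\xi\neq0$, and
\begin{equation}\label{eq:V}
V=(4i\xi)^{-1}(\Omega-X^2+2X).
\end{equation}
For $\varphi\in C_c^\infty(\RR)$, the multiplier $\varphi(\xi)$ is an integral of the $u_t$ against a Schwartz function. So it is bounded for every Sobolev norm. The identity $Yu_t=u_t\Ad(\exp(-tU))Y$ gives
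\begin{equation}\label{eq:comm}
Y\varphi(\xi)=\sum_{l\ge0}\frac{i^l}{l!}\varphi^{(l)}(\xi)\,(\ad U)^lY,\qquad Y\in\fg .
\end{equation}

\section{Sobolev estimates along $SL(2,\RR)$}
\subsection{Coboundaries for the flow}
The next lemma is a form of the Flaminio--Forni estimate \cite{FF}. We give a short proof that also covers finite covers of $SL(2,\RR)$. It uses the Casimir identity much as in \cite{Rat}.

\begin{lemma}\label{le:FF}
Suppose $\pi$ has a spectral gap on $S$, $\sigma>0$ and $r>\sigma+1$. Then $\norm f+\norm{\abs V^\sigma f}\le C\norm{Uf}_r$ for all $f\in\HH^\infty$.
\end{lemma}
\begin{proof}
Write $\Omega+1=\nu^2$ with $\operatorname{Re}\nu\ge0$. From $a_t\abs V^\sigma=e^{-2\sigma t}\abs V^\sigma a_t$ we get $\abs V^\sigma X=(X+2\sigma)\abs V^\sigma$. So \eqref{eq:cas} gives
\[
4\abs V^\sigma VUf=\bigl(\nu^2-(X+b)^2\bigr)\abs V^\sigma f,\qquad b=1+2\sigma .
\]
The operators $\Omega$ and $X$ have a joint spectral resolution. For real $x$,
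\[
\abs{\nu^2-(ix+b)^2}=\abs{\nu-b-ix}\,\abs{\nu+b+ix}\ge\abs{\operatorname{Re}\nu-b}.
\]
Let $\epsilon=r-\sigma-1$, and let $P$ be the spectral projection onto $\{\abs{\operatorname{Re}\nu-b}\ge\epsilon\}$. On the range of $1-P$ we have $\abs{\operatorname{Re}\nu-b-2\epsilon}\ge\epsilon$. Apply the identity to $Pf$ with the exponent $\sigma$, and to $(1-P)f$ with the exponent $\sigma+\epsilon$. This gives
\begin{equation}\label{eq:two}
\norm{\abs V^\sigma Pf}+\norm{\abs V^{\sigma+\epsilon}(1-P)f}\le C\norm{Uf}_r .
\end{equation}
Take $n\ge r$. By \eqref{eq:tail}, $\norm{(1-B(V))f}\le C\norm{Uf}_r$. By Lemma \ref{le:unc} we can fix $T$ with $\norm{A_T^+B(V)}\le\frac12$. Then \eqref{eq:expand} gives $\norm f\le\frac12\norm f+C\norm{Uf}_r$. Together with \eqref{eq:two}, this proves the lemma.
\end{proof}

\subsection{Coboundaries for the map}
Fix $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $f\in\HH^\infty$ put
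\[
f^\flat=\phi(\xi)f,\qquad f^\sharp=f-f^\flat .
\]
If $g=\LL_Uf$, then $Uf^\flat=i\xi\phi(\xi)(e^{i\xi}-1)^{-1}g$, and this multiplier lies in $C_c^\infty$. Hence
\begin{equation}\label{eq:flat}
\norm{Uf^\flat}_r+\norm{\LL_Uf^\sharp}_r\le C\norm g_r .
\end{equation}
So $f^\flat$ is governed by the flow. The estimate for $f^\sharp$ rests on the following variant of Hardy's inequality.

\begin{lemma}\label{le:hardy}
Let $M$ be a self-adjoint operator on a Hilbert space $\mathcal K$. Let $F\in C_c^\infty(\RR;\mathcal K)$ with $MF\in L^2$. For every $y_0\in\RR$,
\[
\int\frac{\abs{F(y)-F(y_0)}^2}{\abs{y-y_0}^2}\,dy\le C\norm F\,\norm{(M-\partial_y^2)F},
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
First let $M$ be a real scalar $\mu$. The function $(e^{ixy}-1)/y$ has $L^2(dy)$ norm $c\abs x^{1/2}$. By the inequalities of Minkowski and Cauchy--Schwarz, for any $b>0$ the left side is at most
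\[
C\Bigl(\int\abs x^{1/2}\abs{\hat F(x)}\,dx\Bigr)^2\le C\int\frac{\abs x\,dx}{b^2+(x^2+\mu)^2}\,\Bigl(b^2\norm F^2+\norm{(\mu-\partial_y^2)F}^2\Bigr).
\]
The integral on the right is at most $C/b$, uniformly in $\mu$. For general $M$, integrate this bound over the spectrum of $M$. Then optimize in $b$.
\end{proof}

\begin{proposition}\label{po:twist}
Let $\pi$ be any unitary representation, $f\in\HH^\infty$, $g=\LL_Uf$ and $s\ge0$. Then
\begin{align*}
\norm{\abs X^sf^\sharp}&\le C\norm g_r\quad\text{if }r>s+\tfrac12,\\
\norm{\abs V^sf^\sharp}&\le C\norm g_r\quad\text{if }r>2s+\tfrac12 .
\end{align*}
\end{proposition}
\begin{proof}
Let $\xi_j=2\pi j$, and let $I_j$ be the interval of length $2\pi$ centered at $\xi_j$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For an arbitrary $h\in\HH^\infty$ define
\[
\GG h(\xi)=\frac{(1-\phi(\xi))h(\xi)-\sum_{j\ne0}\chi(\xi-\xi_j)h(\xi_j)}{e^{i\xi}-1}.
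\]
This function is supported in $\{\abs\xi\ge1\}$, and $\GG$ commutes with $\Omega$. Since $g(\xi_j)=0$ for $j\ne0$, we have $\GG g=f^\sharp$.

\smallskip
\noindent\textbf{Estimates of high order.}
The formula
\[
\frac{h(\xi)-h(\xi_j)}{\xi-\xi_j}=\int_0^1h'(\xi_j+t(\xi-\xi_j))\,dt
\]
shows that $\GG$ maps the classical Sobolev space $W^{b+1}(I_j)$ to $W^b(I_j)$, uniformly in $j\ne0$. On $I_0$ it is multiplication by a smooth function. Therefore
\[
\norm{\xi^b\partial_\xi^b\GG h}\le C\sum_{l\le b+1}\norm{1_{\abs\xi\ge1}\,\xi^b\partial_\xi^lh}\le C\norm h_{b+1},
\]
because $\xi^l\partial_\xi^l$ is a polynomial of degree $l$ in $X$. By \eqref{eq:V}, $V^N$ is a combination of the operators $\xi^{-N}\Omega^aX^b$ with $2a+b\le2N$. Thus for every $N\in\NN$,
\begin{equation}\label{eq:high}
\norm{X^N\GG h}\le C\norm h_{N+1},\qquad\norm{V^N\GG h}\le C\norm h_{2N+1}.
\end{equation}

\noindent\textbf{The estimate of order zero.}
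We claim that
\begin{equation}\label{eq:zero}
\norm{\GG h}^2\le C\norm h\norm h_1 .
\end{equation}
The left side is bounded by a constant times
\[
\norm h^2+\sum_{j\ne0}\frac{\abs{h(\xi_j)}^2}{\abs{\xi_j}}+\sum_{j\ne0}\int_{\abs{\xi-\xi_j}\le1}\frac{\abs{h(\xi)-h(\xi_j)}^2}{\abs{\xi-\xi_j}^2}\frac{d\xi}{\abs\xi}.
\]
Since $\abs{h(\xi_j)}^2\le C\int_{I_j}(\abs h^2+\abs h\abs{h'})\,d\xi$, the first sum is at most $C\norm h\norm h_1$.

In the second sum we treat $j>0$; the terms with $j<0$ are handled in the same way. Use the variable $y=\frac12\log\xi$, so that $X=\partial_y$. Let $\zeta\in C_c^\infty(-3,3)$ equal $1$ on $[-1,2]$, and put $F_l=\zeta(y-l)h$ for integers $l\ge0$. There are $O(e^{2l})$ indices $j$ with $y_j=\frac12\log\xi_j\in[l,l+1)$. For these, $\abs{\xi-\xi_j}$ is comparable to $e^{2l}\abs{y-y_j}$ on the domain of integration. By Lemma \ref{le:hardy}, together they contribute at most
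\[
Ce^{-2l}\norm{F_l}\,\norm{(\Omega-X^2)F_l}.
\]
Now $(\Omega-X^2)h=4i\xi Vh-2Xh$, so
\[
\norm{(\Omega-X^2)F_l}\le Ce^{2l}\bigl\|1_{\abs{y-l}\le3}\,(\abs h+\abs{Xh}+\abs{Vh})\bigr\| .
\]
Summing over $l$ with the Cauchy--Schwarz inequality proves \eqref{eq:zero}.

\smallskip
\noindent\textbf{Interpolation.}
Let $g_l$ be the component of $g$ on which $2^l\le\Lambda<2^{l+1}$. By \eqref{eq:high}, \eqref{eq:zero} and log-convexity, for $N>s$ we have
\[
\norm{\abs X^s\GG g_l}\le C2^{l(s+\frac12+\frac s{2N})}\norm{g_l},\qquad
\norm{\abs V^s\GG g_l}\le C2^{l(2s+\frac12+\frac s{2N})}\norm{g_l}.
\]
Take $N$ large and sum over $l$.
\end{proof}

\section{Sobolev estimates in the transverse directions}
\subsection{Norms adapted to a time scale}
Fix a large $\rho$. For $1\le\ell\le4\rho$ define a linear map $D_\ell$ and a norm on $\fg$ by
\[
D_\ell Y=\rho^{-1}\ell^{\lceil w/2\rceil}Y\quad(Y\in\fg_w),\qquad\abs Y_\ell=\abs{D_\ell^{-1}Y}.
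\]
The definition gives
\begin{gather}
\abs{[Y,Z]}_\ell\le C\abs Y_\ell\abs Z_\ell,\label{eq:N1}\\
D_\ell^{-1}\ad(\ell U)D_\ell=\ad U,\qquad D_\ell^{-1}\ad(V/\ell)D_\ell=\ad V,\label{eq:N2}\\
\abs Y_\ell\le C\rho^{e(w)}\abs Y\quad\text{for }Y\in\fg_w.\label{eq:N3}
\end{gather}
For \eqref{eq:N1}, note that $\lceil w/2\rceil+\lceil w'/2\rceil-\lceil(w+w')/2\rceil$ is $0$ or $1$, and that $\ell\le4\rho$.

\begin{definition}
Let $\fp=\bigoplus_{w\le0}\fg_w$. A smooth vector $h$ is \emph{$\ell$-regular} if
\[
\norm{Z_1\cdots Z_jh}\le C\abs{Z_1}_\ell\cdots\abs{Z_j}_\ell\qquad\text{for }0\le j\le2n\text{ and }Z_i\in\fp .
\]
It has \emph{frequency at most $\rho$} if $\norm h_j\le C\rho^j$ for $0\le j\le2n$. As always, $C$ is independent of the scales.
\end{definition}

A vector of frequency at most $\rho$ is $1$-regular. On $\fp$ the norms $\abs\cdot_\ell$ increase with $\ell$, so an $\ell$-regular vector is $\ell'$-regular for all $\ell'\ge\ell$.

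\subsection{Pairing the future with the past}
\begin{lemma}\label{le:pair}
Let $t,t'\ge0$ with $\ell=t+t'\in[1,4\rho]$, and let $h,h'$ be $\ell$-regular. If $\abs Y_\ell$ is less than a small constant, then
\[
\abs{\langle Q(Y)u_th,\,Q(Y)u_{-t'}h'\rangle}\le C\abs Y_\ell^{2n}.
\]
\end{lemma}
\begin{proof}
We have $Q(Y)^*Q(Y)=\int\pi(\exp\theta Y)\,d\mu(\theta)$, where $\mu$ is a fixed finite signed measure on $[-1,1]$ that annihilates polynomials of degree less than $2n$. By Taylor's formula it suffices to show, for $\abs\theta\le1$, that
\begin{equation}\label{eq:goal}
\abs{\langle Y^{2n}\pi(y_1)h,\pi(y_2)h'\rangle}\le C\abs Y_\ell^{2n},
\end{equation}
where $y_1=\exp(\theta Y)\exp(tU)$ and $y_2=\exp(-t'U)$.

By \eqref{eq:N1} and \eqref{eq:N2}, the maps $\Ad(y_i)^{\pm1}$ are bounded for $\abs\cdot_\ell$. So $\pi(y_1)h$ satisfies the $\ell$-regularity bounds along $\fp_1=\Ad(y_1)\fp$, and $\pi(y_2)h'$ satisfies them along $\fp_2=\Ad(y_2)\fp$.

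Next we show that
\begin{equation}\label{eq:span}
\fg=\Ad(\exp U)\fp+\fp .
\end{equation}
Realize an irreducible $S$-submodule of $\fg$ as the polynomials of degree at most $N$, with $U$ acting by differentiation. The two summands then consist of the polynomials vanishing to order $\lceil N/2\rceil$ at $-1$ and at $0$, respectively. Each has dimension $\lfloor N/2\rfloor+1$, and their intersection has dimension $N+1-2\lceil N/2\rceil$. So their sum has dimension $N+1$, which proves \eqref{eq:span}.

When $\theta=0$, the map $\Ad(\exp(t'U/\ell))D_\ell^{-1}$ takes $(\fp_1,\fp_2)$ to the fixed pair in \eqref{eq:span}. By \eqref{eq:N1}, $\Ad(\exp\theta Y)$ is close to the identity for $\abs\cdot_\ell$. Hence every $Z\in\fg$ can be written as
\[
Z=Z'+Z'',\qquad Z'\in\fp_1,\quad Z''\in\fp_2,\quad\abs{Z'}_\ell+\abs{Z''}_\ell\le C\abs Z_\ell .
\]
It follows by induction on $j$ that any product of $j$ vectors bounded for $\abs\cdot_\ell$ is a sum of boundedly many products
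\[
Z''_1\cdots Z''_aZ'_1\cdots Z'_b,\qquad a+b\le j,
\]
of bounded vectors $Z_i''\in\fp_2$ and $Z'_i\in\fp_1$. Indeed, expand each factor and reorder. By \eqref{eq:N1}, each transposition leaves behind a product of $j-1$ bounded vectors.

Apply this to $(Y/\abs Y_\ell)^{2n}$, and move the factors $Z_i''$ to the other side of the inner product. This gives \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{po:twosided}
Suppose $f=f_++b_+=f_-+b_-$. Suppose that $f_\pm$ is an integral, against a measure of total variation at most $C\rho$, of vectors $u_{\pm t}h$ with $0\le t\le2\rho$, each of one of two types:
\begin{enumerate}
\item $h$ has frequency at most $\rho$;
\item $t\ge\rho/2$ and $h$ is $(\rho/2)$-regular.
\end{enumerate}
Then for $Y\in\fg_w$, $\epsilon>0$ and all large $\rho$,
\[
\norm{Q(Y/\rho^{e(w)+\epsilon})f}\le C\bigl(\rho^{1-n\epsilon}+\norm{b_+}+\norm{b_-}\bigr).
\]
\end{proposition}
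\begin{proof}
Write $Q=Q(Y/\rho^{e(w)+\epsilon})$. Consider a term $u_th$ of $f_+$ and a term $u_{-t'}h'$ of $f_-$. If $t+t'<1$, both are of the first type, and we rewrite $u_th$ as $u_1(u_{t-1}h)$. So we may assume $\ell=t+t'\ge1$. In every case $h$ and $h'$ are then $\ell$-regular. Lemma \ref{le:pair} and \eqref{eq:N3} give
\[
\abs{\langle Qf_+,Qf_-\rangle}\le C\rho^{2-2n\epsilon}.
\]
Put $b=\norm{Qb_+}+\norm{Qb_-}$. Since $Qf_\pm=Qf-Qb_\pm$, we have
\[
\norm{Qf}^2\le\abs{\langle Qf_+,Qf_-\rangle}+b\norm{Qf}+b^2,
\]
and the result follows.
\end{proof}

\subsection{Coboundaries for a unipotent flow in any Lie group}
Number the basis so that $Y_1,\dots,Y_p$ span $\fg_0\oplus\fg_{-1}$. For $1\le R\le\rho/2$ set
\[
B=B(V/R),\qquad K=\prod_{i=1}^pK(Y_i/\rho),\qquad J=(BK)^{k+1}.
\]

\begin{lemma}\label{le:J}
If $f\in\HH^\infty$ and $\norm f\le C$, then $Jf$ is $R$-regular.
\end{lemma}
\begin{proof}
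The operator $J$ has the form considered in Lemma \ref{le:parts}, with
\[
\Phi(\tau,\theta)=\prod_{l=1}^{k+1}\Bigl(\exp(\tau_lV/R)\prod_{i=1}^p\exp(\theta_{li}Y_i/\rho)\Bigr),\qquad\abs{\tau_l-1}<\delta,\quad\abs{\theta_{li}}<\delta .
\]
Take $\mathfrak a=\fp$ with the norm $\abs\cdot_R$, and use only the coordinates $\theta_{li}$. Let $Z_{li}=(\partial_{\theta_{li}}\Phi)\Phi^{-1}\in\fp$.

For $i\le p$ we have $Y_i/\rho=D_RY_i$. By \eqref{eq:N1} and \eqref{eq:N2}, $D_R^{-1}Z_{li}$ is obtained from $Y_i$ by applying a product of maps $\exp(\tau_a\ad V)$ and $\exp(\theta_{ab}M_b)$, where the matrices $M_b$ are bounded uniformly in $\rho$ and $R$. So its derivatives are uniformly bounded, and
\[
D_R^{-1}Z_{li}=\Ad(\exp lV)Y_i+O(\delta).
\]
The vector $\Ad(\exp lV)Y_i$ is a polynomial in $l$ of degree at most $k$. Its values at $l=1,\dots,k+1$ therefore span the same space as the vectors $(\ad V)^aY_i$, $a\geq0$. As $i$ ranges over $1,\dots,p$, these span $\fp$. So Lemma \ref{le:parts} applies if $\delta$ is small.
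\end{proof}

\begin{proposition}\label{po:flow}
Suppose $\pi$ has a spectral gap on $S$. Let $Y\in\fg_w$, $s\ge0$ and $r>e(w)s+1$. Then $\norm{\abs Y^sf}\le C\norm{Uf}_r$ for all $f\in\HH^\infty$.
\end{proposition}
\begin{proof}
Let $g=Uf$ and normalize so that $\norm g_r=1$. Choose the parameters in the following order:
\begin{itemize}
\item $\sigma$ and $\sigma_1$ with $e(w)s<\sigma<\sigma_1<r-1$;
\item $\alpha>0$ with $\sigma_2:=(1-\alpha)\sigma_1>\sigma$;
\item $\epsilon\in(0,1)$ with $(1+\epsilon)\sigma<\min\{\sigma_2,\sigma+\alpha/q\}$;
\item $n$ with $n\epsilon\ge r$.
\end{itemize}
Since $f$ is smooth, the number
\[
\mathcal N=\max_{i\le p}\ \sup_{\lambda\ge1}\lambda^\sigma\norm{Q(Y_i/\lambda)f}
\]
is finite. Let $\rho$ be large and $R=\rho^{1-\alpha}$. By Lemma \ref{le:FF} and \eqref{eq:tail},
\[
\norm f\le C,\qquad\norm{(1-B)f}\le C\rho^{-\sigma_2}.
\]

Let $g_0$ be the component of $g$ on which $\Lambda\le\rho$. It has frequency at most $\rho$, and $\norm{g-g_0}\le\rho^{-r}$. By \eqref{eq:expand} we have $f=f_\pm+b_\pm$, where
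\[
f_\pm=A_\rho^\pm Jf+\GG_\rho^\pm g_0,\qquad b_\pm=A_\rho^\pm(f-Jf)+\GG_\rho^\pm(g-g_0).
\]
By Lemma \ref{le:J}, the vectors $f_\pm$ are as required in Proposition \ref{po:twosided}.

To estimate $b_\pm$, write $J=BJ'$, so that $f-Jf=(1-B)f+B(f-J'f)$. Telescoping the product $J'$ gives
\[
\norm{f-J'f}\le C\bigl(\rho^{-\sigma_2}+\mathcal N\rho^{-\sigma}\bigr).
\]
Lemma \ref{le:unc} gives $\norm{A_\rho^\pm B}\le C\rho^{-\alpha/q}$. Also $\norm{\GG_\rho^\pm(g-g_0)}\le\rho^{1-r}$. So Proposition \ref{po:twosided} shows that for any $Z\in\fg_{w'}$ and large $\rho$,
\begin{equation}\label{eq:rec}
\norm{Q(Z/\rho^{e(w')+\epsilon})f}\le C\rho^{-\sigma_2}+C\mathcal N\rho^{-\sigma-\alpha/q}.
\end{equation}

First take $Z=Y_i$ with $i\le p$, so that $e(w')=1$, and put $\lambda=\rho^{1+\epsilon}$. By the choice of $\epsilon$,
\[
\lambda^\sigma\norm{Q(Y_i/\lambda)f}\le C+\tfrac12\mathcal N
\]
for all $\lambda$ larger than a constant. For smaller $\lambda$ the left side is at most $C\norm f$. Hence $\mathcal N\le C$.

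Now take $Z=Y$ and $\lambda=\rho^{e(w)+\epsilon}$. The right side of \eqref{eq:rec} is at most $C\rho^{-(1+\epsilon)\sigma}\le C\lambda^{-\sigma/e(w)}$. Since $s<\sigma/e(w)$, the result follows from \eqref{eq:converse}.
\end{proof}

\subsection{Coboundaries for a unipotent map in any Lie group}
\begin{proposition}\label{po:map}
Let $Y\in\fg_w$, $s\ge0$ and $r>e(w)s+1$. Then $\norm{\abs Y^sf^\sharp}\le C\norm{\LL_Uf}_r$ for all $f\in\HH^\infty$.
\end{proposition}
\begin{proof}
Normalize so that $\norm{\LL_Uf}_r=1$. Choose $\sigma,\sigma_1,\alpha,\sigma_2$ as in the previous proof. Choose $\epsilon\in(0,1)$ with $(1+\epsilon)\sigma<\sigma_2$, and then $n$ with $n\epsilon\ge r$. Put $R=\rho^{1-\alpha}$, $T=\lfloor\rho\rfloor$ and $K_X=K(X/R)$. By Proposition \ref{po:twist} and \eqref{eq:tail},
\[
\norm{f^\sharp}\le C,\qquad\norm{f^\sharp-K_Xf^\sharp}\le C\rho^{-\sigma_2}.
\]

Let $g=\LL_Uf^\sharp$, so that $\norm g_r\le C$ by \eqref{eq:flat}. Let $g_0$ be the component of $g$ on which $\Lambda\le\rho$. We have
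\[
f^\sharp=u_{\pm T}f^\sharp+\Sigma_\pm g,\qquad\Sigma_+=-\sum_{j=0}^{T-1}u_j,\quad\Sigma_-=\sum_{j=1}^Tu_{-j}.
\]
Set $f_\pm=K_X\Sigma_\pm g_0$. Since $a_tu_j=u_{je^{2t}}a_t$, these vectors are as required in Proposition \ref{po:twosided}, with terms of the first type only. The remainders are
\[
b_\pm=(1+K_Xu_{\pm T})(f^\sharp-K_Xf^\sharp)+K_X\Sigma_\pm(g-g_0)+K_Xu_{\pm T}K_Xf^\sharp .
\]
The first two terms are $O(\rho^{-\sigma_2})$.

For the third term, let $h=K_Xf^\sharp$, and let $h'=K_X^*h''$ with $\norm{h''}=1$. Then $h$ is supported in $\{\abs\xi\ge\frac12\}$, and $\norm{X^lh}+\norm{X^lh'}\le CR^l$ for each $l$. Integrating by parts $N$ times and using $\partial_\xi=(2\xi)^{-1}X$, we get
\[
\abs{\langle u_{\pm T}h,h'\rangle}=\Bigl|\int e^{\pm iT\xi}\langle h(\xi),h'(\xi)\rangle\frac{d\xi}{\abs\xi}\Bigr|\le C(R/T)^N .
\]
Taking $N$ large gives $\norm{b_\pm}\le C\rho^{-\sigma_2}$.

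By Proposition \ref{po:twosided}, $\norm{Q(Y/\rho^{e(w)+\epsilon})f^\sharp}\le C\rho^{-\sigma_2}$. We conclude with \eqref{eq:converse} as before.
\end{proof}

\section{Proof of Theorem \ref{th:general} and of Theorem \ref{th:root}(1)}
\subsection{Proof of Theorem \ref{th:general}}
For the flow, part (3) is Proposition \ref{po:flow}. For the map, apply Proposition \ref{po:flow} and \eqref{eq:flat} to $f^\flat$, and Proposition \ref{po:map} to $f^\sharp$. Since $e(w)\le k+1$ whenever $\fg_w\ne0$, the estimate in part (2) follows from part (3) and Lemma \ref{le:full}. It implies uniqueness.

The condition in part (1) is clearly necessary. Conversely, suppose that all invariant distributions vanish on $g$. By the Hahn--Banach theorem, there are $f_i\in\HH^\infty$ with $\LL f_i\to g$ in $\HH^\infty$. By part (2), the sequence $f_i$ is Cauchy for every Sobolev norm. Its limit is a smooth solution.\qed

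\subsection{Proof of Theorem \ref{th:root}(1)}
Choose $\sigma>s$ so close to $s$ that $r$ still exceeds the value of $r_0$ at $\sigma$. By Lemma \ref{le:full}, it suffices to bound $\abs Y^\sigma f$ for the basis vectors $Y$. Those of weight at least $-1$ are covered by Theorem \ref{th:general}(3). The remaining one is a multiple of $V$. For the flow, apply Lemma \ref{le:FF}. For the map, apply Lemma \ref{le:FF} and \eqref{eq:flat} to $f^\flat$, and Proposition \ref{po:twist} to $f^\sharp$.\qed

\section{Proof of Theorem \ref{th:root}(2)}\label{sec:lowroot}
For $T\ge1$ put $d_T=a_{(\log T)/2}$. Then
\begin{equation}\label{eq:dT}
Yd_T=T^{-w/2}d_TY\quad(Y\in\fg_w),\qquad u_td_T=d_Tu_{t/T}.
\end{equation}

\subsection{The bound $r\ge s+1$}
Fix a smooth vector $f_0$ with $Vf_0\ne0$, and let $f=d_Tf_0$. Then $\norm f_s\ge c\norm{\abs V^sf}\geq cT^s$. The vector $\LL f$ equals $d_T(u_{1/T}-1)f_0$ for the map and $T^{-1}d_TUf_0$ for the flow. Since $m=2$, \eqref{eq:dT} and log-convexity give $\norm{\LL f}_r\le CT^{r-1}$. So $E(s,r)$ forces $r\ge s+1$.

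\subsection{The bound $r\ge2s+\frac12$ for the map}
Let $\mathfrak n=\fg_1\oplus\fg_2$. It is an ideal of the algebra $\RR X\oplus\mathfrak n$, which acts locally freely on $G/\Gamma$. So in a small chart there is a smooth real function $\tau$ with $X\tau=1$ and $Y\tau=0$ for all $Y\in\mathfrak n$. Fix a nonzero smooth function $h_0$ with compact support in the chart, and put $h=e^{iR\tau}h_0$ for large $R$.

Let $\mathcal Z$ consist of the operator $X-iR$, a basis of $\mathfrak n$, and the operators $Y/R$ for $Y$ in a basis of $\fp$. Then
\begin{equation}\label{eq:words}
\norm{Z_1\cdots Z_Nh}\le C\qquad\text{for each }N\text{ and all }Z_i\in\mathcal Z .
\end{equation}
In particular $\norm h$ and $\norm{U^2h}$ are bounded, while $\norm{Uh}=\norm{Uh_0}>0$. So in the Fourier model, $\abs{h(\xi)}\ge c$ at some point of a fixed compact subset of $\RR\setminus\{0\}$. Replacing $h$ by $a_th$ with $t$ bounded preserves \eqref{eq:words}. We may therefore assume that this point is $\xi_*=\pm2\pi$.

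By \eqref{eq:words} for powers of $X-iR$, the function $(\xi/\xi_*)^{-iR/2}h(\xi)$ has bounded derivatives near $\xi_*$. Hence $\abs{h(\xi)}\ge c/2$ on a fixed neighborhood of $\xi_*$.

Let $\chi\in C_c^\infty(\xi_*-1,\xi_*+1)$ equal $1$ near $\xi_*$. Define
\[
\omega(\xi)=(\xi/\xi_*)^{-iR},\qquad\varphi=\chi\,\frac{\omega-1}{e^{i\xi}-1},\qquad f=\varphi(\xi)h .
\]
Since $\varphi\in C_c^\infty(\RR\setminus\{0\})$, the vector $f$ is smooth and lies in $L_0^2(G/\Gamma)$. Also $f=f^\sharp$, and $g=\LL_Uf=\omega\chi h-\chi h$.

\smallskip
\noindent\textbf{Upper bound for $g$.}
By \eqref{eq:comm}, for $Y$ of weight at least $-1$,
\[
Y\omega\chi=\omega\bigl(\chi Y+(i\chi'+R\chi/\xi)[U,Y]\bigr),\qquad[U,Y]\in\mathfrak n .
\]
For $V$, formula \eqref{eq:comm} reads $V\psi=\psi V+i\psi'X+i\xi\psi''$ for any multiplier $\psi$. When $\psi=\omega\chi$ and $X$ is written as $iR+(X-iR)$, the terms of order $R^2$ cancel:
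\[
V\omega\chi=\omega\bigl(\chi V+(i\chi'+R\chi/\xi)(X-iR)+R\chi'-R\chi/\xi+i\xi\chi''\bigr).
\]
These identities hold with any smooth function supported in the same interval in place of $\chi$. So for every $Y\in\fg$, the operator $R^{-1}Y\omega\chi$ is a sum of terms $\omega\tilde\chi Z$, with $Z\in\mathcal Z\cup\{1\}$ and $\tilde\chi$ bounded in $C_c^\infty$. Induction and \eqref{eq:words} give $\norm{\omega\chi h}_N\le CR^N$. Also $\norm{\chi h}_N\le C\norm h_N\le CR^N$. Hence
\begin{equation}\label{eq:gup}
\norm g_r\le CR^r\qquad\text{for every }r\ge0 .
\end{equation}

\noindent\textbf{Lower bound for $f$.}
We have
\[
Vf=\varphi Vh+i\varphi'(X-iR)h+(i\xi\varphi''-R\varphi')h .
\]
Since $\abs\varphi\le CR$ and $\abs{\varphi'}\le CR^2$, the first two terms are $O(R^2)$. As $R\to\infty$,
\[
R^{-1}\varphi(\xi_*+z/R)\longrightarrow\Phi(z)=\frac{e^{-iz/\xi_*}-1}{iz},
\]
locally uniformly with all derivatives. Moreover $i\xi_*\Phi''(0)-\Phi'(0)=-i/(6\xi_*^2)\ne0$. So $\abs{i\xi\varphi''-R\varphi'}\ge cR^3$ for $\abs{\xi-\xi_*}\le c/R$. It follows that $\norm{Vf}\ge cR^{5/2}$.

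On the other hand, Proposition \ref{po:twist} and \eqref{eq:gup} give, for every $\epsilon>0$,
\[
\norm f\le CR^{1/2+\epsilon},\qquad\norm{V^2f}\le CR^{9/2+\epsilon}.
\]
By log-convexity, $\norm{\abs V^sf}\ge cR^{2s+1/2-\epsilon}$ for every $s\ge0$ and $\epsilon>0$. Comparing with \eqref{eq:gup}, we see that $E(s,r)$ forces $r\ge2s+\frac12$.\qed

\section{Proof of Theorems \ref{th:nontame} and \ref{th:slope}}
\subsection{Proof of Theorem \ref{th:nontame}}
Let $Y\in\fg_{-2j}$ be a lowest weight vector of an irreducible $S$-submodule of dimension $2j+1$. Define $\eta\in\fg^*$ to vanish on an invariant complement and to satisfy $\eta_t(Y)=t^j(1-t)^j$, where $\eta_t=\eta\circ\Ad(\exp(-tU))$. Then
\[
\eta_t((\ad U)^lY)=(-\partial_t)^l\bigl(t^j(1-t)^j\bigr).
\]
So $\eta_0$ and $\eta_1$ vanish on $\fg_w$ for all $w<0$.

Choose $x_0\in G/\Gamma$ such that the segment $\{\exp(tU)x_0:0\le t\le1\}$ is embedded. Such a point is obtained by stretching a short segment with $\exp(\RR X)$. Let $\tau$ be a smooth real function near $x_0$ with $Z\tau(x_0)=\eta(Z)$ for all $Z\in\fg$. For a large integer $T$ put $R=T^m$. In a chart centered at $x_0$, set
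\[
h(x)=R^{d/4}e^{iR\tau(x)}\zeta(R^{1/2}x),
\]
where $\zeta$ is a fixed nonzero bump function with small support.

Then $\norm h$ is comparable to $1$. For $0\le t\le1$, any product of the operators $R^{-1/2}(Z-iR\eta_t(Z))$, with $Z$ in our basis, takes $u_th$ to a vector of bounded norm. Since $R^{-1/2}\le1/T$ and $\zeta$ has small support, the functions $u_{l/T}h$ with $0\le l<T$ have disjoint supports. Put
\[
f=d_T\sum_{l=0}^{T-1}u_{l/T}h,\qquad\text{so that}\qquad\LL_Uf=d_T(u_1h-h).
\]
We use \eqref{eq:dT} to differentiate $\LL_Uf$. A derivative of negative weight contributes a factor $O(T^{m/2}R^{1/2})=O(R)$, because $\eta_0$ and $\eta_1$ vanish on it. Any other derivative contributes $O(R)$ as well. Hence $\norm{\LL_Uf}_r\le CR^r$.

By the disjointness of the supports, $\norm{Y^Nf}$ is comparable to $T^{1/2}(T^jR)^N$ for $N=0,1,2$. Log-convexity gives $\norm{\abs Y^sf}\ge cT^{1/2}(T^jR)^s$. If the volume is finite, subtracting the mean of $f$ changes neither $\abs Y^sf$ nor $\LL_Uf$. So $E(s,r)$ forces $mr\ge(m+j)s+\frac12$.\qed

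\subsection{Proof of Theorem \ref{th:slope}}
Let $\mathcal M$ be the space of pairs $(x,y)$ of distinct points of the projective line, with the invariant measure $dx\,dy/(x-y)^2$. The group $S$ acts on $\mathcal M$, and $\exp tU$ translates both coordinates. The map
\[
(x,y)\longmapsto P_{x,y}(t)=\frac{(t-x)(t-y)}{y-x}
\]
extends to a smooth equivariant map from $\mathcal M$ to the quadratic polynomials of discriminant $1$. For each $R\in\NN$ we define a representation $\pi_R$ and single out an element $Y\in\fg$.

\smallskip
\noindent\textbf{The semidirect product.}
Identify $\RR^{2k+1}$ with the dual of the space of polynomials of degree at most $2k$. Let $z\in\RR^{2k+1}$ act on $L^2(\mathcal M)$ as multiplication by $\exp(iR\langle z,P_{x,y}^k\rangle)$. With the natural action of $S$, this defines $\pi_R$. Let $Y$ be evaluation at $t=0$.

\smallskip
\noindent\textbf{The group $SL(3,\RR)$.}
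Identify $\RR^3$ with the polynomials of degree at most $2$, so that $S$ preserves the discriminant. Let $\pi_R$ be the unitary representation on even functions on $\RR^3\setminus\{0\}$ that are homogeneous of degree $-\frac32+iR$. Let $F$ be a smooth function on $\mathcal M$ with compact support in $\{-\infty<x<y<\infty\}$. We identify $F$ with the vector
\[
P\longmapsto\disc(P)^{-3/4+iR/2}\,F(\text{roots of }P),
\]
extended by zero. This identification is equivariant under the translations, and isometric up to a constant factor. Let $Y$ be the linear map $P\mapsto P(0)t^2$. The derivative of $\disc$ along $Y$ is $-4P(0)^2$.

\smallskip
In both cases, each $Z\in\fg$ acts on such functions as $Z_0+iRp_Z$. Here $Z_0$ is a differential operator of order at most one and $p_Z$ is a function, both smooth on $\mathcal M$ and independent of $R$. Moreover,
\[
p_Y=c_0\Bigl(\frac{xy}{y-x}\Bigr)^k\quad\text{with }c_0\ne0,
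\]
and $Y_0$ and $p_Y$ are homogeneous of degree $k$ under dilations of $(x,y)$.

Let $\pi=\bigoplus_R\pi_R$. Its restriction to $S$ is a sum of quasi-regular representations on homogeneous spaces with amenable stabilizers. So it is tempered, and $\pi$ has a spectral gap on $S$.

Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\zeta\in C_c^\infty(1,2)$ be nonzero. In $\pi_R$ consider
\[
f(x,y)=\vartheta(-x)\,\vartheta(y)\,\zeta\Bigl(\frac{y-x}R\Bigr).
\]
The last factor is invariant under the flow. So for both the map and the flow, $\LL f$ is supported in the set
\[
\{\min(\abs x,\abs y)\le2,\ R\le y-x\le2R\}.
\]
This set has measure $O(1/R)$. For large $R$ it lies in a fixed compact subset of $\mathcal M$, on which we may use the coordinates $(x,1/y)$ and $(1/x,y)$. In these coordinates the derivatives of $\LL f$ of order $N$ are $O(R^N)$. Hence $\norm{\LL f}_r\le CR^{r-1/2}$.

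On the region $\{x<-R/4,\ y>R/4\}$ we have $f=\zeta((y-x)/R)$. Dilation by $1/R$ preserves the measure, turns this into a fixed function, and turns $Y$ into $R^k(Y_0+iRp_Y)$. Therefore $\norm{Y^sf}\ge cR^{(k+1)s}$ for every integer $s\ge0$ and all large $R$. So $E(s,r)$ forces $r\ge(k+1)s+\frac12$.\qed

\begin{thebibliography}{99}
\bibitem{C} M. Cowling, \emph{Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples}, Lecture Notes in Math. 739, Springer, 1979, 132--178.
\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem{FF} L. Flaminio and G. Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. 119 (2003), 465--526.
\bibitem{FFT} L. Flaminio, G. Forni and J. Tanis, \emph{Effective equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. 26 (2016); arXiv:1507.05147.
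\bibitem{H} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem{KS} A. Katok and R. Spatzier, \emph{First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity}, Publ. Math. IH\'ES 79 (1994), 131--156.
\bibitem{KeS} D. Kelmer and P. Sarnak, \emph{Strong spectral gaps for compact quotients of products of $PSL(2,\RR)$}, J. Eur. Math. Soc. 11 (2009), 283--313.
\bibitem{M} D. Mieczkowski, \emph{The first cohomology of parabolic actions for some higher-rank abelian groups and representation theory}, J. Mod. Dyn. 1 (2007), 61--92.
\bibitem{N} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.
\bibitem{Ram} F. Ram\'irez, \emph{Cocycles over higher-rank abelian actions on quotients of semisimple Lie groups}, J. Mod. Dyn. 3 (2009); arXiv:0911.5369.
\bibitem{Rat} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987), 267--288.
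\bibitem{Ro} D. W. Robinson, \emph{Elliptic Operators and Lie Groups}, Oxford University Press, 1991.
\bibitem{T} J. Tanis, \emph{The cohomological equation and invariant distributions for horocycle maps}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1109.3495.
\bibitem{TW1} J. Tanis and Z. J. Wang, \emph{Cohomological equation and cocycle rigidity of discrete parabolic actions in some higher rank Lie groups}, arXiv:1809.03021.
\bibitem{TW2} J. Tanis and Z. J. Wang, \emph{Cohomological equation and cocycle rigidity of discrete parabolic actions}, arXiv:1809.03028.
\bibitem{W1} Z. J. Wang, \emph{Cohomological equation and cocycle rigidity of parabolic actions in some higher-rank Lie groups}, Geom. Funct. Anal. 25 (2015); see also arXiv:1211.0777.
\bibitem{W2} Z. J. Wang, \emph{Local rigidity of weak or no hyperbolicity algebraic actions}, arXiv:1908.10496.
\bibitem{W3} Z. J. Wang, \emph{Multiple mixing and multiple fractional cohomological equation: semisimple setting}, arXiv:2605.21173.
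\end{thebibliography}

\end{document}
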